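\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,slashed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[nameinlink,noabbrev,capitalise]{cleveref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fk}{\mathfrak k}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SU}{\mathrm{SU}}
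\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Coupled Dirac-harmonic maps from closed spin manifolds]
{Coupled Dirac-harmonic maps from arbitrary closed spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every closed Riemannian spin manifold of dimension at
least two, with its given metric and spin structure, admits a coupled
Dirac-harmonic map into a compact homogeneous space. The target can be
any compact simple Lie group of sufficiently large rank, with a suitable
left-invariant metric. The maps are almost isometric embeddings whose
tension vanishes nowhere, and they occur in every stable homotopy class
of maps into the special unitary groups. We also obtain null-homotopic
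solutions in two-step nilmanifolds, where every null-homotopic harmonic
map is constant. The proof first prescribes the curvature force of one
fixed spinor by means of a position-dependent connection. It then
replaces this connection by an invariant one, acting on a large lattice
of approximate copies of the spinor.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a closed Riemannian spin manifold with spinor bundle
$\Sigma$, and let $(N,h)$ be a Riemannian manifold. Following Chen,
Jost, Li, and Wang \cite{CJLW}, a \emph{Dirac-harmonic map} is a critical
point of
\begin{equation}\label{eq:L}
 \mathcal L(\phi,\Psi)=\frac12\int_M
 \bigl(|d\phi|^2+\pair{\Psi}{\slashed D^\phi\Psi}\bigr),
\end{equation}
where $\phi:M\to N$ and $\Psi\in\Gamma(\Sigma\otimes_\RR\phi^*TN)$.
Equivalently,
\begin{equation}\label{eq:DH}
 \slashed D^\phi\Psi=0,\qquad \tau(\phi)=\mathcal R(\phi,\Psi),
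\end{equation}
with a curvature term $\mathcal R$ that is quadratic in $\Psi$ and linear
in $d\phi$. A solution is \emph{coupled} if $\phi$ is not harmonic.

Coupled solutions on closed manifolds have been hard to find. Index
theory produces spinors along harmonic maps \cite{AG}, and the coupled
examples of \cite{JMZ} have noncompact sources. Ammann \cite{Am} showed
that coupling forces the Dirac kernel to jump under a perturbation of
the map, and asked whether it ever occurs on a closed source. This was
answered recently. B\'ek\'esi \cite{Be} constructed examples on products
$S^1\times M'$, including flat tori, where $M'$ carries harmonic spinors
satisfying a pointwise norm condition. Jost and Zhu \cite{JZ1} proved
existence from every two-dimensional spin torus into every closed
nonflat surface, and then determined the homotopy classes that occur for
oriented targets \cite{JZ2}. All these constructions use the flat
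geometry of a circle or a torus in the source. They leave open which
closed spin manifolds carry coupled solutions.

We show that all of them do, and that the target may be taken
homogeneous. Throughout, $(M,g)$ is a closed connected Riemannian spin
manifold of dimension $m\ge2$, with arbitrary smooth metric and spin
structure. Fix also an integer $\nu\ge0$ and a number $\varepsilon>0$.

\begin{theorem}[Compact simple targets]\label{thm:compact}
There is an integer $\ell$ such that every compact connected simple Lie
group $N$ of rank at least $\ell$ has a left-invariant metric $h$ and a
smooth null-homotopic Dirac-harmonic map $(\phi,\Psi):(M,g)\to(N,h)$ for
which
\begin{equation}\label{eq:concl}
 \phi\text{ is an embedding},\qquad
 \|\phi^*h-g\|_{C^\nu}<\varepsilon,\qquad
 \tau(\phi)\ne0\ \text{everywhere}.
\end{equation}
\end{theorem}

In particular, the solution is coupled and $\Psi$ has no zeros. No
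symmetry, curvature condition, or nonvanishing index is assumed. For
comparison, the harmonic maps from arbitrary closed manifolds to spheres
of large dimension constructed by Karpukhin and Stern \cite{KS} are
allowed a singular set of codimension at least seven. Our maps are
smooth in every dimension.

The homotopy class can also be prescribed. We regard $\SU(p)$ as the
upper left block of $\SU(n)$.

\begin{theorem}[Prescribed homotopy classes]\label{thm:homotopy}
Let $f:M\to\SU(p)$ be continuous. For every sufficiently large $n$, there
are a left-invariant metric $h$ on $\SU(n)$ and a smooth Dirac-harmonic
map $(\phi,\Psi):(M,g)\to(\SU(n),h)$ satisfying \eqref{eq:concl}, with
$\phi$ homotopic to $f$.
\end{theorem}

The next result shows that the solutions do not come from nearby
harmonic maps. A \emph{two-step nilmanifold} is a compact quotient
$\Gamma\backslash G$ of a simply connected two-step nilpotent Lie group,
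with the metric induced by a left-invariant metric.

\begin{theorem}[Nilmanifold targets]\label{thm:nil}
There are a two-step nilmanifold $N$ and a smooth null-homotopic
Dirac-harmonic map $(\phi,\Psi):M\to N$ satisfying \eqref{eq:concl}.
Every null-homotopic harmonic map $M\to N$ is constant.

Given a smooth map $f:M\to\RR^k$, one can arrange that $\phi$ is the
projection of $\exp u$, where $u$ takes values in the center of the Lie
algebra, and that $\|\varpi\circ u-f\|_{C^\nu}<\varepsilon$ for some
linear map $\varpi$.
\end{theorem}

If $b_1(M)=0$, every map into a nilmanifold is null-homotopic. Together
with the Lichnerowicz formula, this gives the following.

\begin{corollary}
Suppose that $b_1(M)=0$ and that $g$ has positive scalar curvature. There
is a closed locally homogeneous target for which all uncoupled
Dirac-harmonic maps from $M$ have constant map and zero spinor, while
coupled ones exist.
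\end{corollary}

In these theorems the source is prescribed, but the target metric and
dimension depend on it. Some freedom in the target is unavoidable, since
Dirac-harmonic maps from $S^2$ to closed oriented surfaces are uncoupled
\cite{Ya}. We do not obtain bi-invariant metrics, and we do not recover
the results of \cite{JZ1,JZ2} for prescribed target surfaces.

Here is the construction in the nilpotent case. The center of a two-step
nilpotent group is flat and totally geodesic. Its normal connection is a
one-form $B=\sum_jB_j\,dy^j$ with constant skew coefficients. For a map
$u$ into the center and a spinor with normal values, \eqref{eq:DH}
becomes
\begin{equation}\label{eq:intro-system}
 D\Psi+\sum_jdu^j\cdot B_j\Psi=0,\qquad
 d^*du^j=\frac12\dv\sum_i\pair{e_i\cdot B_j\Psi}{\Psi}e_i .
\end{equation}
We start with a twisted spinor $\psi$ whose components span the
two-jets of spinors. If the coefficients $B_j$ may depend on $y$, then
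$\psi$ can be kept harmonic while its force is prescribed almost at
will. Homogeneity forbids this dependence and leaves only finitely many
parameters.

To remove the dependence, we place one copy of $\psi$ at each point $k$
of a large cube in $\ZZ^r$. We let the Fourier coefficient
$\hat\alpha_{k-l}$ of the position-dependent part $\alpha$ couple the
copies at $k$ and $l$. The gauge transformation $e^{\ii k\cdot y}$ makes
the resulting connection constant. After the couplings are switched off
slowly near the boundary of the cube, the error is small at every site.
The main work is to correct it exactly, with estimates independent of
the cube. A second lattice of copies supplies the corrections, and a
discrete flux accounts for the conservation laws of the Dirac equation.

\medskip
\noindent\textbf{Related work.}
Trading position dependence for large constant matrices is the idea of
the Eguchi--Kawai reduction in gauge theory \cite{EK,GK}; we use no result
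from that theory. The pointwise algebraic solution of an underdetermined
equation in \Cref{lem:exact} follows the method of Nash and Gromov
\cite{Na,Gr}. The geometry of two-step nilpotent groups is classical
\cite{Eb}. Choosing a high-dimensional geometry to accommodate a given
solution is in the spirit of Tao's work on the Euler equation \cite{Ta}.
For two-dimensional tori, a freely chosen target metric was considered
in \cite{JZ1}.

\medskip
\noindent\textbf{Organization of the paper.}
\Cref{sec:prelim} introduces the reduced system. \Cref{sec:spinor}
constructs $\psi$, and \Cref{sec:force} prescribes its force.
\Cref{sec:lattice} contains the lattice construction. We solve the map
equation in \Cref{sec:map} and build the targets in \Cref{sec:targets}.

\section{Conventions and preliminary facts}\label{sec:prelim}

The bundle $\Sigma$ is the complex spinor bundle, of rank $\sigma$, and
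$D$ is its Dirac operator \cite{LM}. Tangent vectors act skew-adjointly,
with $X\cdot X=-|X|^2$. Thus $\tr(X\cdot)=0$ and
$\tr(X\cdot Y\cdot)=-\sigma g(X,Y)$. We write $(e_i)$ for a local
orthonormal frame, $\Delta=d^*d$, and
$(\xi,\eta)=\Rea\int_M\pair\xi\eta$. Banach spaces are real, and
$q>m/2+\nu+2$ is a fixed integer. We repeatedly use the Fredholm
alternative: if a differential operator $P$ has injective symbol, then
every smooth section orthogonal to $\ker P$ is $P^*$ of a smooth section.

Let $W$ be a Hermitian vector space. An $\End W$-valued one-form $A$ acts
on $\Sigma\otimes_\CC W$ by $A\cdot\Psi=\sum_ie_i\cdot A(e_i)\Psi$, with
adjoint $-A^*\cdot$. For $A$ with values in $\fu(W)$, put $D_A=D+A\cdot$.

Let $\cN=\RR\ii$ if $m$ is odd. If $m$ is even, let
$\cN=\RR\ii\oplus\RR\gamma$, where $\gamma=\pm1$ on the half-spinor
bundles. For $T\in\cN$, the endomorphism $T^*T$ is scalar, and
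$\tr(T_1T_2^*)$ is a real inner product on $\cN$. Moreover,
\begin{equation}\label{eq:N}
 T^*\circ(X\cdot)=-(X\cdot)\circ T,\qquad\text{hence}\qquad
 (D_A\Psi,T\Psi)=0 .
\end{equation}

\subsection{Totally geodesic submanifolds}

Part (a) of the following lemma is \cite[Lemma~2.2]{JZ1}.

\begin{lemma}\label{lem:reduction}
\textup{(a)} Composition with a totally geodesic isometric immersion
preserves Dirac-harmonic maps and the norm of the tension.

\textup{(b)} Let $Z\subset N$ be a component of the fixed set of an
isometric involution. Suppose that its normal bundle is $Z\times W$,
with connection form $\alpha\in\Omega^1(Z,\fu(W))$. Then each critical
point $(u,\Psi)$ of
\[
 \frac12\int_M|du|^2+\frac12(D_{u^*\alpha}\Psi,\Psi),\qquad
 u:M\to Z,\quad\Psi\in\Gamma(\Sigma\otimes_\CC W),
\]
defines a Dirac-harmonic map into $N$ with map component $u$.
\end{lemma}

\begin{proof}
The term $\mathcal R$ is a linear combination of vectors
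$R^N(E,E')d\phi(e_i)$, where $E,E'$ are target directions occurring in
$\Psi$. This gives (a), because the connection and curvature restrict to
those of a totally geodesic submanifold.

In (b), $Z$ is totally geodesic. Hence $\Sigma\otimes_\CC W$ is a parallel
summand of
$\Sigma\otimes_\RR W=\Sigma\otimes_\CC(W\oplus\overline W)$ and of
$\Sigma\otimes_\RR u^*TN$. The displayed functional is the restriction of
\eqref{eq:L}. Criticality gives the Dirac equation and the part of the
map equation tangent to $Z$. The tension is tangent to $Z$. So is
$R^N(E,E')du(e_i)$ for normal $E,E'$, since it is fixed by the
involution.
\end{proof}

\subsection{The reduced system}

Let $K$ be the trivial group or $\SU(p)$, with Lie algebra $\fk$ and
Maurer--Cartan form $\omega$. The second case is needed only for
\Cref{thm:homotopy}. Consider the Lie group
\[
 Z=V\times K,\qquad V=\RR^r\oplus\fk,
\]
where $V$ is a vector group with coordinates $(y,y')$. Set
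\[
 \vartheta=(dy,\vartheta'),\qquad\vartheta'=dy'-\omega,\qquad
 h_Q=c|\omega|^2+Q(\vartheta,\vartheta).
\]
Here $c>0$ will be fixed and $Q$ is an inner product on $V$. A
\emph{constant form} is a form $B\circ\vartheta$ with $B:V\to\End W$
real-linear; we also denote it by $B$. A \emph{periodic form} is a sum
\[
 \alpha=\sum_{d\in\ZZ^r}e^{\ii d\cdot y}\hat\alpha_d
\]
with constant forms $\hat\alpha_d$. It is \emph{skew} if it takes values
in $\fu(W)$. If $K$ is trivial, these are the usual notions on $\RR^r$.

For $u:M\to Z$, write $\bar u=y\circ u$. Maps near a reference map $u_0$
are described in the chart $u_0\exp v$, with
$v\in H^{q+1}(M,\operatorname{Lie}Z)$. Gradients are taken in this chart,
using the standard product inner product on $\operatorname{Lie}Z$. Let
$\cT(u,Q)$ be the $L^2$-gradient of $\frac12\int|du|^2_{h_Q}$. The
\emph{force} $F(u,\alpha,\Psi)$ is the $L^2$-gradient of
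$u\mapsto\frac12(u^*\alpha\cdot\Psi,\Psi)$. It is linear in $\alpha$ and
involves only first derivatives of $u$ and $\Psi$. Thus it lies in $H^q$
when $u,\Psi\in H^{q+1}$. We shall solve
\begin{equation}\label{eq:reduced}
 \cE(u,\Psi,Q,B):=
 \bigl(\cT(u,Q)+F(u,B,\Psi),\ D_{u^*B}\Psi\bigr)=0
\end{equation}
for some $Q$ and some constant skew form $B$.

Let $\mathfrak c$ be the space of conformal Killing fields of $M$. Let
$\mathfrak s$ be the space of Killing fields if $m\ge3$, and put
$\mathfrak s=\mathfrak c$ if $m=2$. The flows of conformal Killing fields
lift to spinors and, with the usual weight, preserve the spinor term of
the functional \cite{BG,LM}. This term is also gauge invariant, and its
derivative in $\Psi$ vanishes at a harmonic spinor. Therefore, when
$D_{u^*\alpha}\Psi=0$, the force is unchanged by gauge transformations
$Z\to U(W)$, and
\begin{equation}\label{eq:conf-force}
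 \bigl(F(u,\alpha,\Psi),du(X)\bigr)=0\qquad(X\in\mathfrak c).
\end{equation}
The first variation of the energy gives
\begin{equation}\label{eq:conf-energy}
 \bigl(\cT(u,Q),du(X)\bigr)
 =\Bigl(\frac1m-\frac12\Bigr)\int_M|du|^2_{h_Q}\dv X
 \qquad(X\in\mathfrak c).
\end{equation}

Let $\cS(u)$ be spanned by $du(\mathfrak s)$ and the right-invariant
fields of $Z$ along $u$. If $\bar u$ is an embedding, then
$\dim\cS(u)=\dim\mathfrak s+\dim Z$, since no nonzero constant vector is
everywhere tangent to $\bar u(M)$. The functional with gradient $\cE$ is
invariant under $\mathfrak s$, left translations, and $\Psi\mapsto
e^T\Psi$ for $T\in\cN$. Let $\cO(u,\Psi)$ be the span of these
infinitesimal symmetries. For $\Psi\ne0$ it has dimension
$\dim\cS(u)+\dim\cN$. We always have $\cE\perp\cO$, so at a solution the
range of $d\cE$ is orthogonal to $\cO$.

We call a smooth solution \emph{regular} if $\bar u$ is an embedding,
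$\Psi\ne0$, and the range of $d\cE$, taken in all four variables, is the
whole of $\cO^\perp\subset H^{q-1}\times H^q$.

\section{A spinor with spanning jets}\label{sec:spinor}

Choose spinors $\psi_1,\dots,\psi_{n_0}$ whose two-jets span all two-jets
of spinors at every point. Regard $\psi=(\psi_1,\dots,\psi_{n_0})$ as a
bundle map $\CC^{n_0}\to\Sigma$. It is also a section of
$\Sigma\otimes W_0$, where $W_0$ consists of row vectors and matrices act
from the right. Thus
\[
 a\cdot\psi=\sum_ie_i\,\psi\,a(e_i),\qquad
 \pair\psi\eta=\tr(\psi\eta^*).
\]
Replacing $\psi$ by $(\psi\psi^*)^{-1/2}\psi$ preserves the spanning
property, so we assume that
\begin{equation}\label{eq:normal}
 \psi\psi^*=\mathrm{Id}_\Sigma .
\end{equation}

\begin{lemma}\label{lem:pointwise}
At each point, $\{a\cdot\psi:a\in T^*M\otimes\fu(n_0)\}$ is the real
orthogonal complement of $\cN\psi$. It contains $D\psi$ and $\ii T\psi$
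for all $T\in\cN$.
\end{lemma}

\begin{proof}
An element $\eta$ is orthogonal to this space exactly when
$\eta^*e\psi$ is Hermitian for every unit vector $e$, that is,
$\eta^*e\psi=-\psi^*e\eta$. Multiplication by $\psi$ on the left shows
that $\eta=T\psi$ for some $T\in\End\Sigma$. The condition then reads
$T^*e=-eT$. It implies that $T$ commutes with all products $ee'$. Hence
$T=a+b\gamma$ with $a,b\in\CC$, where $b=0$ in odd dimension.
Substitution shows that $a$ is imaginary and $b$ is real. Conversely,
\eqref{eq:N} shows that $\cN\psi$ is orthogonal to the space.

For $T\in\cN$ we have $\pair{X\cdot\psi}{T\psi}=\tr(X\cdot T^*)=0$. Taking
the divergence and using \eqref{eq:N} gives
$2\Rea\pair{D\psi}{T\psi}=0$. Finally, $\ii T\psi\perp\cN\psi$ because
$\tr(T_1T_2^*)$ is real.
\end{proof}

The next lemma shows that exact connection forms suffice.

\begin{lemma}\label{lem:exact}
Let $\zeta$ be a smooth section that is pointwise orthogonal to
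$\cN\psi$. Then $\zeta=dG\cdot\psi$ for some smooth
$G:M\to\fu(n_0)$.
\end{lemma}

\begin{proof}
By \Cref{lem:pointwise}, $\zeta=a\cdot\psi$ for a smooth skew form $a$.
Put $a_i=a(e_i)$ and $\varphi=D\psi$. The bundle map
$(\psi,\nabla\psi,\nabla\varphi)$ is surjective. Indeed, the two-jets
span, and adding a spinor with zero one-jet and Hessian
$-\delta_{ij}e_i\theta_i$ changes $\nabla_i\varphi$ by an arbitrary
$\theta_i$.

Set $Y_i=-\frac12\psi a_i\psi^*$ and $Y=\sum_iY_ie_i^*$. By surjectivity,
there is a smooth $\chi:\CC^{n_0}\to\Sigma$ with
\[
 \chi\psi^*=0,\qquad\chi(\nabla_i\psi)^*=Y_i,\qquad
 \chi(\nabla_i\varphi)^*=\nabla_iY-\psi a_i\varphi^*.
\]
The second equation gives $\chi\varphi^*=Y$. Differentiating
$\chi\psi^*$ and $\chi\varphi^*$, we find
\[
 (\nabla_i\chi)\psi^*=-Y_i,\qquad
 (\nabla_i\chi)\varphi^*=\psi a_i\varphi^*.
\]
Thus $\chi'=D\chi-\zeta$ satisfies $\chi'\varphi^*=0$ and
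$\chi'\psi^*=\sum_ie_iY_i=-Y^*$. For $P=\binom\psi\varphi$ and
$C=\binom\chi{\chi'}$, the matrix
\[
 CP^*=\begin{pmatrix}0&Y\\-Y^*&0\end{pmatrix}
\]
is therefore skew-Hermitian. With $P^+=P^*(PP^*)^{-1}$, define
\[
 G=P^+C-C^*(P^+)^*-P^+CP^*(P^+)^*.
\]
Then $G$ is skew-Hermitian and $PG=C$. Consequently
$dG\cdot\psi=D(\psi G)-\varphi G=D\chi-\chi'=\zeta$.
\end{proof}

Fix $G_0$ and functions $G_T$, depending linearly on $T\in\cN$, such that
\begin{equation}\label{eq:G}
 dG_0\cdot\psi=-D\psi,\qquad dG_T\cdot\psi=\ii T\psi .
\end{equation}
Put $D_0=D_{dG_0}$, so that $D_0\psi=0$. We use the Sobolev norms
$\|\eta\|_q=\|(1+D_0^2)^{q/2}\eta\|_{L^2}$. Let $H^q_\perp$ be the
$L^2$-orthogonal complement of the finite-dimensional space $\cN\psi$
in $H^q$.

\begin{lemma}\label{lem:base}
There is a finite-dimensional space $\mathcal G$ of smooth
$\fu(n_0)$-valued functions such that
$D_0H^{q+1}+\{dG\cdot\psi:G\in\mathcal G\}=H^q_\perp$.
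\end{lemma}

\begin{proof}
Since $\ker D_0$ is finite-dimensional, it suffices to consider
$\eta\in\ker D_0$ orthogonal to all $dG\cdot\psi$ and to show that
$\eta\in\cN\psi$. By \Cref{lem:exact}, $\eta=T\psi$ for a function
$T:M\to\cN$. The equation $D_0\eta=0$ and \eqref{eq:normal} give
$\sum_ie_i\,\partial_iT=0$. Differentiating once more and applying
Clifford multiplication yields $\Delta T=0$. Hence $T$ is constant.
\end{proof}

\section{Prescribing the curvature force}\label{sec:force}

\subsection{The reference map}

We first choose the $K$-component.

\begin{lemma}\label{lem:generic}
Let $m\ge3$ and $p\ge m+1$. Every homotopy class of maps $M\to\SU(p)$
contains a smooth map $f_0$ with the following property. For
$\omega_0=f_0^*\omega$, the operator $v\mapsto d[\omega_0,v]$ on
$C^\infty(M,\fk)$ has injective symbol and kernel
$\{f_0^{-1}\xi f_0:\xi\in\fk\}$.
\end{lemma}

\begin{proof}
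Suppose that the symbol is not injective at some point. Then the values
of $\omega_0$ on a hyperplane commute with a nonzero element of $\fk$.
They therefore preserve a subspace of $\CC^p$ of some dimension $j$,
$0<j<p$. The semialgebraic set of such one-jets has codimension at least
\[
 2(m-1)j(p-j)-2j(p-j)-(m-1)>m.
\]
By jet transversality, a generic map avoids it.

Next, the algebraic map $\eta\mapsto[\omega_0\wedge\eta]$ on $\fk$-valued
covectors is injective for some value of $\omega_0$. Let
$\omega_0(e_1),\omega_0(e_2),\omega_0(e_3)$ be a standard basis of an
irreducible $\su(2)\subset\su(p)$, and let the other components vanish.
Their adjoint actions satisfy $[J_1,J_2]=J_3$ cyclically, and
$C=\sum J_i^2$ is invertible. If $[\omega_0\wedge\eta]=0$, then
$\eta_j=0$ for $j>3$ and $J_i\eta_j=J_j\eta_i$ for $i,j\le3$. Applying
$J_i$ and summing gives $C\eta_j=J_j\sum_iJ_i\eta_i$. Thus $\eta_j=J_jw$
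for some $w$, and
$\eta_3=J_1\eta_2-J_2\eta_1=0$. Likewise $\eta_1=\eta_2=0$.

Injectivity thus fails only on a proper algebraic set of jets. For
generic $f_0$, it holds on a dense subset of $M$. Now put
\[
 \eta=dv+[\omega_0,v]=f_0^{-1}\,d(f_0vf_0^{-1})\,f_0 .
\]
Then $d[\omega_0,v]=d\eta=-[\omega_0\wedge\eta]$. This vanishes exactly
when $\eta=0$.
\end{proof}

If $K$ is nontrivial, fix $f_0$ as in the lemma; otherwise
$\omega_0=0$. Choose a smooth map $\mathbf f$ from $M$ to a Euclidean
space whose components include the following functions.
\begin{enumerate}
\item The real and imaginary parts of the entries of $G_0$, of the $G_T$,
and of a basis of $\mathcal G$.
\item Functions $f_a$ such that a field $X\in\mathfrak c$ is Killing
whenever $\int|df_a|^2\dv X=0$ for all $a$. Finitely many suffice, since
$\dim\mathfrak c<\infty$.
\item Functions whose Laplacians have no common zero.
\item For \Cref{thm:nil}, the components of the given map $f$.
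\end{enumerate}
For small $c_0>0$, the tensor
$g-c_0(|d\mathbf f|^2+2|\omega_0|^2)$ is a Riemannian metric; here squares
denote quadratic forms on $TM$. Let $\mathbf v$ be a smooth isometric
embedding of this metric in a Euclidean space \cite{Na}. Define
\[
 \bar u_0=\kappa(c_0^{1/2}\mathbf f,\mathbf v):M\to\RR^r,\qquad
 u_0=(\bar u_0,0,f_0),\qquad c=\kappa^2c_0,
\]
with $\kappa>0$ so small that $|\bar u_0|<1$. For
$Q_0=|dy|^2+c|\vartheta'|^2$ we obtain
\begin{equation}\label{eq:u0}
 u_0^*h_{Q_0}=\kappa^2g,\qquad\Delta\bar u_0\ne0\ \text{everywhere}.
\end{equation}
By (1), there are constant skew forms $B_0,B_T$, involving only $dy$, with
$u_0^*B_0=dG_0$ and $u_0^*B_T=dG_T$. Since $\bar u_0$ embeds $M$ in the
unit ball, functions and one-forms on $M$ extend to periodic functions
and one-forms on $\RR^r$.

\subsection{Admissible forms}

A smooth periodic $\fu(n_0)$-valued form $\alpha$ is \emph{admissible} if
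\begin{equation}\label{eq:adm}
 u_0^*\alpha\cdot\psi=0,\qquad
 \bigl(u_0^*(\partial_{y^j}\alpha)\cdot\psi,\ \ii T\psi\bigr)=0
 \quad(1\le j\le r,\ T\in\cN).
\end{equation}
The first condition keeps $\psi$ harmonic. The second will say that no
net current flows across the lattice. Admissible forms make up a real
vector space.

\begin{proposition}\label{prop:force}
Let $E$ be a smooth field orthogonal to $\cS(u_0)$ and to
$du_0(\mathfrak c)$. Then $E=F(u_0,\alpha,\psi)$ for an admissible
$\alpha$.
\end{proposition}

\begin{proof}
We construct $\alpha$ as a sum of four forms, each satisfying the first
condition in \eqref{eq:adm}.

\step{Step 1: The components along $y'$ and $K$.}
This step is empty if $K$ is trivial. Let $\Xi=(\Xi_a)$ be a $\fk$-valued
one-form, written in an orthonormal basis of $\fk$. Choose periodic
functions $\rho_a:\RR^r\to\fu(n_0)$ and periodic real one-forms $\beta^a$
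on $\RR^r$ with
\[
 \rho_a\circ\bar u_0=\psi^*(\Xi_a^\sharp\cdot)\psi,\qquad
 \bar u_0^*\beta^a=u_0^*\vartheta'^a .
\]
The form $\alpha_1=\sum_a\rho_a(\vartheta'^a-\beta^a)$ has
$u_0^*\alpha_1=0$. For a variation $(0,v',v)$, \eqref{eq:normal} gives
\[
 \bigl(F(u_0,\alpha_1,\psi),(0,v',v)\bigr)
 =-\frac\sigma2\bigl(\Xi,\ dv'-dv-[\omega_0,v]\bigr).
\]
The $y'$-component of $E$ has mean zero, so an exact $\Xi$ matches it. The
remaining $K$-component is orthogonal to the fields $f_0^{-1}\xi f_0$.
Adding $d^*\zeta$ to $\Xi$ changes the right-hand side by
$\frac\sigma2(\zeta,d[\omega_0,v])$. By \Cref{lem:generic} and the
Fredholm alternative, this matches the $K$-component.

Thus $E_1=E-F(u_0,\alpha_1,\psi)$ has only an $\RR^r$-component. It is
orthogonal to $d\bar u_0(\mathfrak c)$, because $u_0^*\alpha_1=0$. The
forms below are pulled back from $\RR^r$, so their forces also have only
this component.

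\step{Step 2: The tangential component.}
For $m\ge2$ the conformal Killing operator has injective symbol. Hence
there is a smooth trace-free symmetric tensor $S$ with
\[
 (E_1,d\bar u_0(X))=-\frac\sigma2\int_M\pair S{\nabla X}
 \qquad\text{for all vector fields }X.
\]
Set $a(Y)=\psi^*(SY\cdot)\psi$. This form is skew, and
$a\cdot\psi=-(\tr S)\psi=0$. Extend it to a periodic form $\alpha_2$. The
variation of $u^*\alpha_2$ along $du_0(X)$ is the Lie derivative
$\nabla_Xa+a(\nabla X)$. The first term does not contribute, since
\[
 \pair{(\nabla_Xa)\cdot\psi}\psi=-\pair{a\cdot\nabla_X\psi}\psi
 =-\pair{\nabla_X\psi}{a\cdot\psi}=0.
\]
The second contributes
$\sum_i\tr(e_i\cdot S\nabla_iX\cdot)=-\sigma\pair S{\nabla X}$.
Therefore $E_2=E_1-F(u_0,\alpha_2,\psi)$ is normal to $\bar u_0(M)$.

\step{Step 3: The normal component and the currents.}
Given a normal field $\mathbf n$, choose a real periodic function $\rho$
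that vanishes on $\bar u_0(M)$ and has gradient $\mathbf n$ there. For
$\alpha'=\rho B_T$, equation \eqref{eq:G} gives
\[
 u_0^*\alpha'=0,\qquad
 u_0^*(\partial_{y^j}\alpha')\cdot\psi=\mathbf n^j\,\ii T\psi,\qquad
 F(u_0,\alpha',\psi)=\tfrac12\tr(\ii T)\,\mathbf n .
\]
Taking $T=-\ii$ and $\mathbf n=2E_2/\sigma$, we obtain $\alpha_3$ with
force $E_2$.

If $m$ is even, take also $T=\gamma$. The resulting form $\alpha_4$ has
zero force, and it changes the integral in \eqref{eq:adm} for $T=\gamma$
by $\sigma\int\mathbf n^j$. The vector $\int\mathbf n$ can be prescribed,
because no nonzero constant vector is everywhere tangent to
$\bar u_0(M)$. So we can make these integrals vanish. If $m$ is odd, set
$\alpha_4=0$.

The sum $\alpha=\alpha_1+\dots+\alpha_4$ has force $E$. For $T=\ii$, the
integral in \eqref{eq:adm} is $-2(E,\partial_{y^j})=0$. Thus $\alpha$ is
admissible.
\end{proof}

\begin{corollary}\label{cor:force}
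There is an admissible form $\alpha_0$ with
\begin{equation}\label{eq:limit}
 \cT(u_0,Q_0)+F(u_0,2B_0+\alpha_0,\psi)=0.
\end{equation}
Moreover, every smooth field orthogonal to $\cS(u_0)$ has the form
\[
 L(\dot Q,\dot\alpha):=\partial_Q\cT(u_0,Q_0)\dot Q+F(u_0,\dot\alpha,\psi)
\]
with $\dot\alpha$ admissible.
\end{corollary}

\begin{proof}
The field $\cT(u_0,Q_0)+2F(u_0,B_0,\psi)$ is orthogonal to the
right-invariant fields. It is orthogonal to $du_0(\mathfrak c)$ by
\eqref{eq:conf-force}, \eqref{eq:conf-energy}, and \eqref{eq:u0}. So
\Cref{prop:force} gives $\alpha_0$.

The fields $\partial_Q\cT\,\dot Q$ are orthogonal to $\cS(u_0)$. By
\eqref{eq:conf-energy} and condition (2) on $\mathbf f$, their pairings
with $du_0(X)$ realize every linear functional on
$\mathfrak c/\mathfrak s$. After subtracting one of them, we can apply
\Cref{prop:force} again.
\end{proof}

\section{Removing the position dependence}\label{sec:lattice}

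Let $\mathcal W$ be the Banach space of periodic $\fu(n_0)$-valued forms
with $\sum_d(1+|d|)^{q+5}|\hat\alpha_d|<\infty$.

\begin{proposition}\label{prop:lattice}
There is a neighborhood $\mathcal U$ of $(u_0,\alpha_0)$ in
$H^{q+1}\times\mathcal W$ with the following property. For each large
integer $R$, there are a finite-dimensional Hermitian space $W_R$, a
constant $\fu(W_R)$-valued form $B_R(u,\alpha)$, and a nonzero section
$\Psi_R(u,\alpha)\in H^{q+1}(\Sigma\otimes W_R)$. They depend smoothly on
$(u,\alpha)\in\mathcal U$ and satisfy:
\begin{enumerate}
\item[(i)] $D_{u^*B_R}\Psi_R=0$.
\item[(ii)] The maps $\cF_R(u,\alpha)=F(u,B_R,\Psi_R)$ are bounded in
$C^2(\mathcal U,H^q)$, uniformly in $R$.
\item[(iii)] If $\alpha$ is admissible and $(u_0,\alpha)\in\mathcal U$,
then $\cF_R(u_0,\alpha)\to F(u_0,2B_0+\alpha,\psi)$ in $H^q$ as
$R\to\infty$.
\item[(iv)] The range of the linearization of
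$(B,\Psi)\mapsto D_{u^*B}\Psi$ at $(B_R,\Psi_R)$ contains
$(\cN\Psi_R)^\perp\subset H^q$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: Choose the corrections.}
These choices do not depend on $R$. Fix $\lambda>0$ with
\[
 \lambda\ge4\sum_d
 \bigl\|e^{\ii d\cdot\bar u_0}u_0^*\hat\alpha_{0,d}\cdot\bigr\|_{H^q\to H^q}.
\]
Let $\Pi$ be the spectral projection of $D_0$ for $[-\lambda,\lambda]$,
and put $\mathsf G=D_0^{-1}(1-\Pi)$. Then
$\|\mathsf Gz\|_q\le\lambda^{-1}\|z\|_q$.

Every smooth section $\zeta$ equals $a\cdot\psi$ for the matrix-valued
form $a(X)=-\frac1m\psi^*X\cdot\zeta$, which need not be skew. Do this for
a basis of the range of $\Pi$, extend the forms periodically, and
truncate their Fourier series. We obtain an integer $b$ and a linear map
$z\mapsto\beta(z)=\beta(\Pi z)$, with values in periodic forms with
frequencies in $[-b,b]^r$, such that
\begin{equation}\label{eq:beta}
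 \|u_0^*\beta(z)\cdot\psi-\Pi z\|_q\le\tfrac14\|z\|_q .
\end{equation}
By \Cref{lem:base}, there are also bounded linear maps $\mathsf G'$ and
$\mathsf B$, from $H^q_\perp$ to $H^{q+1}$ and to constant skew forms,
with
\begin{equation}\label{eq:GB}
 D_0\mathsf G'z+u_0^*\mathsf B(z)\cdot\psi=z .
\end{equation}

\step{Step 2: Define the lattice system.}
Let $\Lambda\subset\Lambda'$ be the integer points of the cubes
\[
 [-R^2-R,R^2+R]^r\subset[-R^2-R-b,R^2+R+b]^r .
\]
Choose $s:\ZZ^r\to[0,1]$ equal to $1$ on $[-R^2,R^2]^r$, zero outside
$\Lambda$, and with Lipschitz constant at most $1/R$. There is a
\emph{primary site} $k$ for each $k\in\Lambda$ and an \emph{auxiliary
site} $l'$ for each $l\in\Lambda'$. The position of a site $a$ in $\ZZ^r$
is denoted by $\underline a$. Let $W_R$ be the direct sum of one copy of
$W_0$ for each site.

The unknown is $x=(z,z',t)$. It consists of $z_k\in H^q$ for
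$k\in\Lambda$, of $z'_l\in H^q_\perp$ for $l\in\Lambda'$, and of
$t_{l,j}\in\cN$ for each edge $[l,l+\mathbf e_j]$ of $\Lambda'$. We use
the supremum norm over sites and edges. Put
\[
 \Psi_k=\psi+\mathsf Gz_k,\qquad\Psi_{l'}=\psi+\mathsf G'z'_l,
\]
and define constant forms
\begin{align*}
 C_{kl}&=\delta_{kl}B_0+s_ks_l\hat\alpha_{k-l},&
 C_{kl'}&=\widehat{\beta(z_k)}_{k-l},\\
 C_{l'l'}&=B_0+\mathsf B(z'_l),&
 C_{l'(l+\mathbf e_j)'}&=-\ii B_{t_{l,j}} .
\end{align*}
The remaining entries are determined by $C_{ba}=-C_{ab}^*$ or are zero.
Let $\boldsymbol\alpha$ be the skew periodic form with entries
$e^{\ii(\underline a-\underline b)\cdot y}C_{ab}$, and let $A_{ab}$ be the
entries of $u^*\boldsymbol\alpha$. The residuals of the Dirac equation are
\[
 \mathsf r_a=D\Psi_a+\sum_bA_{ab}\cdot\Psi_b .
\]

They satisfy a conservation law. Define $I_{ab}\in\cN^*$ by
$I_{ab}(T)=(A_{ab}\cdot\Psi_b,T\Psi_a)$. By \eqref{eq:N},
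\[
 I_{ab}=-I_{ba},\qquad(\mathsf r_a,T\Psi_a)=\sum_bI_{ab}(T).
\]
Let $\pi_{ab}$ be the lattice path from $\underline a$ to $\underline b$
that changes the coordinates monotonically, one after another. It lies
in $\Lambda'$. The \emph{flux} is the $\cN^*$-valued one-chain
$J=\frac12\sum_{a,b}I_{ab}\pi_{ab}$. Its boundary is
\begin{equation}\label{eq:flux}
 \partial J(T)=-\sum_a(\mathsf r_a,T\Psi_a)\,[\underline a].
\end{equation}
With $\mathrm{pr}$ the orthogonal projection onto $H^q_\perp$, set
\[
 \Phi_R(x;u,\alpha)=
 \bigl((\mathsf r_k)_k,\ (\mathrm{pr}\,\mathsf r_{l'})_l,\ J\bigr).
\]
We again use supremum norms over sites and edges.

Suppose that $x$ is small and $\Phi_R=0$. Then $\mathsf r_k=0$ and
$\mathsf r_{l'}=T_l\psi$ for some $T_l\in\cN$. By \eqref{eq:flux},
$(T_l\psi,T_l\Psi_{l'})=0$. Since $T_l^*T_l$ is scalar and $\Psi_{l'}$ is
close to $\psi$, this forces $T_l=0$. Hence $\Phi_R=0$ implies the full
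Dirac equation.

\step{Step 3: Invert the linearization.}
The map $u\mapsto e^{\ii d\cdot\bar u}\in H^{q+1}$ and its first two
derivatives are $O((1+|d|)^{q+3})$ near $u_0$. At most $|d|$ translates of
a path with displacement $d$ pass through a given edge. All couplings
other than the $\hat\alpha_d$ have bounded range. Therefore $\Phi_R$ is
bounded in $C^2$ on a fixed ball about $(0;u_0,\alpha_0)$, uniformly in
$R$.

Linearize in $x$ at this point. The primary residual is
\[
 \dot{\mathsf r}_k=(1-\Pi)z_k+u_0^*\beta(z_k)\cdot\psi
 +\sum_ls_ks_l\,e^{\ii(k-l)\cdot\bar u_0}
   u_0^*\hat\alpha_{0,k-l}\cdot\mathsf Gz_l .
\]
By \eqref{eq:beta} and the choice of $\lambda$, this differs from $z_k$ by
at most $\frac12\sup_l\|z_l\|_q$.

By \eqref{eq:G}, the coefficient of $\dot J(T)$ on the edge
$[l,l+\mathbf e_j]$ is
\[
 \tr(t_{l,j}T^*)\int_M\cos\bar u_0^j+(\text{terms depending only on }z).
\]
There is no term in $z'$, because auxiliary sites are not coupled to
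other sites at $x=0$. The integral is positive since $|\bar u_0|<1$.
Finally, \eqref{eq:GB} gives
\[
 \mathrm{pr}\,\dot{\mathsf r}_{l'}
 =z'_l+(\text{terms depending only on }z,t).
\]
Thus $\partial_x\Phi_R$ is triangular in the order $z,t,z'$, and its
inverse is bounded uniformly in $R$.

\step{Step 4: Estimate the initial error.}
Let $\alpha$ be admissible, $u=u_0$, and $x=0$. Then
$\mathsf r_{l'}=D_0\psi=0$. Since $u_0^*\alpha\cdot\psi=0$,
\[
 \mathsf r_k=s_k\sum_d(s_{k-d}-s_k)\,
 e^{\ii d\cdot\bar u_0}u_0^*\hat\alpha_d\cdot\psi=O(1/R).
\]
The only nonzero currents are $I_{kl}=s_ks_l\,\iota_{k-l}$, where
\[
 \iota_d(T)=\bigl(e^{\ii d\cdot\bar u_0}u_0^*\hat\alpha_d\cdot\psi,\ T\psi\bigr).
\]
Fix an edge $[n,n+\mathbf e_j]$. The signed number of paths $\pi_{kl}$
with $k-l=d$ that cross it is $-d_j$. For each of them,
$s_ks_l=s_n^2+O(|d|/R)$. The coefficient of $J$ on this edge is therefore
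\[
 -\frac12s_n^2\sum_dd_j\iota_d+O(1/R).
\]
Now $\sum_dd_j\iota_d(T)=(u_0^*(\partial_{y^j}\alpha)\cdot\psi,\ii T\psi)$,
which vanishes by \eqref{eq:adm}. We conclude that
\begin{equation}\label{eq:error}
 \|\Phi_R(0;u_0,\alpha)\|=O(1/R).
\end{equation}

\step{Step 5: Solve and pass to a constant form.}
By Step~3 and \eqref{eq:error} for $\alpha_0$, the implicit function
theorem applies with constants independent of $R$. It gives a
neighborhood $\mathcal U$ and, for large $R$, small solutions
$x_R(u,\alpha)$ of $\Phi_R=0$. They are uniformly bounded in $C^2$ and
satisfy
\begin{equation}\label{eq:x}
 \|x_R(u,\alpha)\|\le\mathrm{const}\cdot\|\Phi_R(0;u,\alpha)\|.
\end{equation}
They are smooth for each fixed $R$. Define
\[
 (B_R)_{ab}=C_{ab}+\delta_{ab}\,\ii\,\underline a\cdot dy,\qquad
 (\Psi_R)_a=|\Lambda|^{-1/2}e^{-\ii\underline a\cdot\bar u}\Psi_a .
\]
The form $B_R$ is constant and skew. It is the gauge transform of
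$\boldsymbol\alpha$ by
$\operatorname{diag}(e^{\ii\underline a\cdot y})$, which proves (i).

Gauge invariance of the force gives
\[
 \cF_R=|\Lambda|^{-1}F\bigl(u,\boldsymbol\alpha,(\Psi_a)_a\bigr).
\]
This is a sum over pairs of sites. For each site, the sum of its terms is
uniformly bounded in $C^2$, as in Step~3. The number of sites is
$(2+o(1))|\Lambda|$, so (ii) follows.

For (iii), by \eqref{eq:error} and \eqref{eq:x} we may replace $x_R$ by
$0$, with error $O(1/R)$. Each site then contributes $F(u_0,B_0,\psi)$.
The coefficient $\hat\alpha_d$ occurs with weight
$|\Lambda|^{-1}\sum_ks_ks_{k-d}$, which lies in $[0,1]$ and tends to $1$.
Dominated convergence proves (iii).

For (iv), work in the original gauge. Let $(\eta_a)$ satisfy
$\sum_a(\eta_a,T\Psi_a)=0$ for all $T$. Since $\Lambda'$ is connected, there
is a one-chain $J'$ with
$\partial J'(T)=-\sum_a(\eta_a,T\Psi_a)[\underline a]$. Solve
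\[
 \partial_x\Phi_R\,\dot x=((\eta_k),(\mathrm{pr}\,\eta_{l'}),J').
\]
Linearizing \eqref{eq:flux} at the solution and arguing as at the end of
Step~2, we find $\dot{\mathsf r}_a=\eta_a$ for every site. A variation of $x$
is a variation of $(B,\Psi)$, so (iv) holds.
\end{proof}

\section{Solving the map equation}\label{sec:map}

\begin{theorem}\label{thm:reduced}
The system \eqref{eq:reduced} has regular solutions $(u,\Psi,Q,B)$ with
$(u,Q)$ arbitrarily close to $(u_0,Q_0)$ in the $H^{q+1}$-topology.
\end{theorem}

\begin{proof}
\noindent\textbf{Step 1: Solve the projected equation.}
Let $P$ be the $L^2$-projection onto $\cS(u_0)^\perp$, and set
\[
 \Theta_R(u,Q,\alpha)=P\bigl(\cT(u,Q)+\cF_R(u,\alpha)\bigr)\in PH^{q-1}.
\]
These maps are uniformly bounded in $C^2$. By \eqref{eq:limit} and
\Cref{prop:lattice}(iii), $\Theta_R(u_0,Q_0,\alpha_0)\to0$. Properties
(ii) and (iii) also give
\begin{equation}\label{eq:dalpha}
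 \partial_\alpha\cF_R(u_0,\alpha_0)\dot\alpha
 \longrightarrow F(u_0,\dot\alpha,\psi)
 \qquad\text{for admissible }\dot\alpha .
\end{equation}

The operator $\mathcal J=\partial_u\cT(u_0,Q_0)$ is elliptic of order two.
Choose a parametrix $\mathcal P:H^{q-1}\to H^{q+1}$. The operators
\[
 K_R=\bigl(\mathcal J+\partial_u\cF_R(u_0,\alpha_0)\bigr)\mathcal P-1:
 H^{q-1}\longrightarrow H^q
\]
are uniformly bounded. Hence there is a finite-rank spectral projection
$\Pi'$ of $\Delta$, independent of $R$, such that $P(1-\Pi')K_R$ has norm
at most $\frac14$ on $H^{q-1}$.

By \Cref{cor:force}, there is a linear map $\mathsf p$ on the range of
$\Pi'$, whose values are pairs $(\dot Q,\dot\alpha)$ with $\dot\alpha$
admissible, such that $L\mathsf p=P$. For $E\in PH^{q-1}$, put
\[
 \mathsf S_RE=\bigl(\mathcal PE,\ -\mathsf p(\Pi'K_RE)\bigr).
\]
These operators are uniformly bounded. Since $\mathsf p$ has finite rank,
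\eqref{eq:dalpha} yields
\[
 d\Theta_R\,\mathsf S_R=1+P(1-\Pi')K_R+o(1)
\]
at $(u_0,Q_0,\alpha_0)$, in operator norm. Apply the inverse function
theorem to
$E\mapsto\Theta_R((u_0,Q_0,\alpha_0)+\mathsf S_RE)$. For large $R$ we
obtain a zero $(u,Q,\alpha)$ of $\Theta_R$ at which $d\Theta_R$ is
surjective. These zeros converge to $(u_0,Q_0,\alpha_0)$.

\step{Step 2: Remove the projection.}
Put $B=B_R(u,\alpha)$ and $\Psi=\Psi_R(u,\alpha)$. The field
$\cT(u,Q)+F(u,B,\Psi)$ belongs to $\cS(u_0)$. Since the Dirac equation
holds and $B$ is constant, this field is also orthogonal to $\cS(u)$. The
two spaces have the same dimension and are close, so the field vanishes.
Thus \eqref{eq:reduced} holds. Elliptic regularity, applied alternately to
its two equations, shows that $u$ and $\Psi$ are smooth.

\step{Step 3: Verify regularity.}
By \Cref{prop:lattice}(iv), the Dirac component of $d\cE$ has range of
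codimension at most $\dim\cN$. Variations of $(u,Q,\alpha)$, with $B_R$ and
$\Psi_R$ varying accordingly, keep this component zero. Since $d\Theta_R$
is surjective, they fill a subspace of codimension at most $\dim\cS(u_0)$
in the map component. The range of $d\cE$ thus has codimension at most
$\dim\cO$. It is contained in $\cO^\perp$, so it equals $\cO^\perp$.
\end{proof}

Regularity gives the following stability property.

\begin{lemma}\label{lem:stable}
Let $\cE_t(u,\Psi,\mu)\in H^{q-1}\times H^q$ depend smoothly on a real
number $t$, on $u,\Psi\in H^{q+1}$, and on a finite-dimensional parameter
$\mu$. Suppose that $\cE_t\perp\cO_t(u,\Psi,\mu)$, where these subspaces
of $L^2$ have constant finite dimension and vary continuously. Suppose
that $\cE_0$ has a zero at which $\cO_0$ consists of smooth fields and the
range of $d\cE_0$ is $\cO_0^\perp$. Then $\cE_t$ has zeros for small $t$
that converge to the given one, and at these zeros the range of $d\cE_t$
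is $\cO_t^\perp$.
\end{lemma}

\begin{proof}
Project $\cE_t$ onto the fixed space $\cO_0^\perp$. By the implicit
function theorem, the projection has nearby zeros at which its
differential is surjective. There $\cE_t$ lies in $\cO_0$ and is
orthogonal to $\cO_t$, so it vanishes. The last assertion follows by
counting codimensions.
\end{proof}

\section{Homogeneous targets}\label{sec:targets}

\subsection{Realizing the connection}

Take a regular solution from \Cref{thm:reduced}, with Hermitian space
$W=\CC^n$. We identify
\[
 \su(n+1)=\fu(W)\oplus W
\]
using the symmetric decomposition for $\CC P^n$ and its isotropy
representation. Denote the bracket by $[\ ,\ ]_0$. Let $\pair{\ }{\ }_0$ be
the invariant inner product that is standard on $W$. Then
\begin{equation}\label{eq:su}
 \pair{[w,w']_0}\xi_0=\pair{\xi w}{w'}_0\qquad
 (\xi\in\fu(W),\ w,w'\in W).
\end{equation}

We first make $B:V\to\fu(W)$ surjective. Enlarge $V$ by a summand
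$\fu(W)$, with inner product $\pair{\ }{\ }_0$. Extend $u$ by zero and $B$
by $t\,\mathrm{Id}$. At $t=0$, the new component solves the decoupled
equation $\Delta u''=0$. Its cokernel consists of the new translations.
So \Cref{lem:stable} applies with $\mu=(Q,B)$, and gives a regular
solution for some small $t\ne0$. We keep the notation $V,\vartheta,Q,B$
for the enlarged data. Now $B$ is onto.

Let $B^*:\fu(W)\to V$ be the adjoint with respect to $Q$ and
$\pair{\ }{\ }_0$. Put $\jmath=-2B^*$, and let $\pi:V\to\fu(W)$ be the left
inverse of $\jmath$ with kernel $\ker B$. For a real parameter $t$, define
a bracket on $V\oplus W$ by
\[
 [\xi,\xi']=t\,\jmath[\pi\xi,\pi\xi']_0,\qquad
 [\xi,w]=t\,(\pi\xi)w,\qquad
 [w,w']=\jmath[w,w']_0 .
\]
For $t>0$, the map
\begin{equation}\label{eq:iso}
 \xi+w\longmapsto
 \bigl(t(\xi-\jmath\pi\xi),\ t\pi\xi+t^{1/2}w\bigr)
\end{equation}
is an isomorphism onto the Lie algebra $\ker B\oplus\su(n+1)$, with
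$\ker B$ abelian. The Jacobi identity is polynomial in $t$, so it holds
for all $t$. For $t=0$ the algebra is two-step nilpotent, with $V$
central.

Let $G_t$ be the simply connected group whose Lie algebra is the direct
sum $\fk\oplus(V\oplus W)$. Denote the $\fk$- and $V$-components of its
Maurer--Cartan form by $\omega$ and $\theta$. Put
$\vartheta_t=\theta-\omega$, using the inclusion of the summand $\fk$ in
$V$. Give $G_t$ the left-invariant metric
\[
 h=c|\omega|^2+Q(\vartheta_t,\vartheta_t)+|w|_0^2 .
\]
The automorphism that is $-1$ on $W$ and $+1$ on $\fk\oplus V$ is an
isometric involution. The identity component $Z_t$ of its fixed set has
normal bundle $Z_t\times W$. For left-invariant fields $X\in\fk\oplus V$
and $w,w'\in W$, the Koszul formula and \eqref{eq:su} give
\begin{align*}
 2h(\nabla_Xw,w')
 &=h([X,w],w')-h([X,w'],w)-h([w,w'],X)\\
 &=2t\pair{\pi\theta(X)w}{w'}_0+2\pair{B\vartheta_t(X)w}{w'}_0 .
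\end{align*}
The normal connection form is therefore
\begin{equation}\label{eq:connection}
 B\vartheta_t+t\,\pi\theta .
\end{equation}
For $t=0$, the functional in \Cref{lem:reduction}(b) has gradient exactly
$\cE$. Our solution is thus a Dirac-harmonic map into $G_0$.

For small $t$, use exponential coordinates on the factor of $Z_t$ with Lie
algebra $V$. Restrict them to a fixed ball containing the $V$-component
of $u(M)$. In these coordinates the metric, the form
\eqref{eq:connection}, and the right-invariant fields depend smoothly on
$(t,Q,B)$. The functional of \Cref{lem:reduction}(b) remains invariant
under $\mathfrak s$, $\cN$, and left translations. By \Cref{lem:stable}
and elliptic regularity, it has a smooth critical point for all small
$t>0$, with slightly changed $Q$ and $B$. Hence there are Dirac-harmonic
maps into $G_t$ that converge, in these coordinates, to the solution for
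$t=0$.

All the perturbations can be made as small as we wish in $H^{q+1}$. By
\eqref{eq:u0}, we may therefore assume that $\bar u$ is an embedding, that
the tension has no zeros, and that
\[
 \|\kappa^{-2}u^*h-g\|_{C^\nu}<\varepsilon .
\]
Multiplying the target metric by a constant multiplies \eqref{eq:L} by
that constant. We replace $h$ by $\kappa^{-2}h$, which gives the last two
conditions in \eqref{eq:concl}.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of \Cref{thm:nil}]
Take $K$ trivial and $t=0$. The Lie algebra of $G_0$ is the sum of the
abelian algebra $\ker B$ and the algebra $\fu(W)\oplus W$ whose only
nonzero brackets are $[w,w']_0$. It has a basis with rational structure
constants. By Malcev's criterion \cite[Theorem~2.12]{Ra}, $G_0$ contains a
cocompact lattice $\Gamma$.

The dilations $\delta_s(\xi+w)=s^2\xi+sw$ are automorphisms. Replacing
$\Gamma$ by $\delta_s\Gamma$ for large $s$, we may assume that $\exp u(M)$
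injects into $N=\Gamma\backslash G_0$. The projected map is null-homotopic
and satisfies \eqref{eq:concl}. By condition (4) on $\mathbf f$, we have
$f=\varpi\circ\bar u_0$ for a linear map $\varpi$ that was fixed before the
perturbations. This gives the approximation statement.

Finally, let $\phi:M\to G_0$ lift a null-homotopic harmonic map. Split its
energy as $E_W+E_V$, according to the components of the Maurer--Cartan
form. The energy of $\delta_s\circ\phi$ is $s^2E_W+s^4E_V$. Its derivative
at $s=1$ vanishes, so $\phi$ is constant.
\end{proof}

\begin{proof}[Proof of \Cref{thm:compact}]
Take $K$ trivial and $t>0$ small, and put $r'=\dim\ker B$. Every compact
simple Lie algebra $\mathfrak n$ of sufficiently large rank contains
$\su(n+r'+1)$, and hence $\RR^{r'}\oplus\su(n+1)$. Use \eqref{eq:iso} to
identify the Lie algebra $\mathfrak g_t$ of $G_t$ with this subalgebra.

Let $\mathfrak m$ be its orthogonal complement for a bi-invariant metric.
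Extend $h$ by this metric on $\mathfrak m$, keeping the two summands
orthogonal. Since $[\mathfrak g_t,\mathfrak m]\subset\mathfrak m$, the
Koszul formula shows that the homomorphism $G_t\to N$ is a totally
geodesic isometric immersion. By \Cref{lem:reduction}(a), we obtain a
Dirac-harmonic map into $N$.

By \eqref{eq:iso}, its map component is $\exp(t\,\Upsilon_t\circ u_t)$.
Here $u_t$ converges to an embedding into $V$ as $t\to0$, and
$\Upsilon_t:V\to\mathfrak n$ converges to an injective linear map. For
small $t$ it is therefore a null-homotopic embedding.
\end{proof}

\begin{proof}[Proof of \Cref{thm:homotopy}]
If $m=2$, every map into a special unitary group is null-homotopic, and
\Cref{thm:compact} applies. Let $m\ge3$. Enlarge $p$ so that $p\ge m+1$,
take $K=\SU(p)$, and choose $f_0$ homotopic to $f$ by \Cref{lem:generic}.

For $n'\ge p+n+r'+1$, embed
$\mathfrak g_t=\su(p)\oplus\RR^{r'}\oplus\su(n+1)$ block-diagonally in
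$\su(n')$. Extend the metric as in the preceding proof. The resulting
Dirac-harmonic map into $\SU(n')$ has two diagonal blocks. The first is
close to $f_0$, and the second is a null-homotopic embedding. It is
therefore an embedding homotopic to $f$, and it satisfies
\eqref{eq:concl}.
\end{proof}

\end{document}
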